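\documentclass[english]{IEEEtran}

\usepackage{amsthm,amsmath,amsfonts,amssymb,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Qed}{\hfill \ensuremath\blacksquare}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Short Proof of Uniqueness in\\ Blind Compressed Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blind compressed sensing seeks to recover sparse signals from few linear measurements when their sparsity basis is unknown. The main theorem of Gleichman and Eldar on this problem states that an orthogonal block diagonal basis is determined by its compressed columns, even when these are given in unknown order and with unknown signs. This work proves the theorem in a few lines, by counting the nonzero elements in the columns of a single matrix. The proof uses only the definition of the spark. It needs just one of the three original conditions on the measurement matrix, and that one in a weaker form. We also derive the uniqueness of the signals directly, and show that the combinatorial search in the original proof can be replaced by one matrix product followed by thresholding.
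\end{abstract}

\section{Introduction}
In compressed sensing (CS) \cite{Donoho,Candes}, a vector $x\in\mathbb{R}^m$ is observed through $n<m$ linear measurements $b=Ax$. Recovery is possible when $x=Ps$ for a known basis $P$ and a sparse vector $s$, provided that small sets of columns of $AP$ are linearly independent \cite{DonohoElad}. Dictionary learning (DL) addresses the complementary task of finding a dictionary from many vectors that are sparse in it. For sufficiently diverse data, the dictionary is unique up to the order and scaling of its columns \cite{AEB,HS}.

Blind compressed sensing (BCS), introduced by Gleichman and Eldar \cite{GE}, combines the two difficulties: the signals are compressed, and $P$ is unknown. Here DL yields at best the matrix $APQ$, where $Q$ is an unknown signed permutation. It remains to extract $PQ$, although $A$ is not invertible. The main theorem of \cite{GE} shows that $PQ$ is uniquely determined when $P$ is orthogonal and block diagonal with blocks of size $n/2$. It makes three assumptions: $A$ is a union of orthogonal bases, $A$ is not ``inter-block diagonal,'' and every $n$ columns of $AP$ are linearly independent.

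The proof in \cite{GE} analyzes the permutation that relates two solutions. It first shows that $n$ mutually orthogonal columns of $AP$ must come from a single orthogonal block, and deduces that the permutation moves whole blocks. A rank computation then rules out a reordering of the blocks, after which $A$ is inverted one block at a time. We know of no other proof of this theorem. The later guarantees in \cite{Silva,AR} concern a different model, in which the measurement matrix changes from signal to signal.

In this work we show that the permutation need not be analyzed at all. A column of a competing basis is supported on one block, and this remains true when it is expressed in the true basis. Its difference from the corresponding true column therefore has at most $n/2+1$ nonzero coordinates in that basis. This is too few for a nonzero null vector of $AP$.

The principle behind the last step is the standard spark argument of Donoho and Elad \cite{DonohoElad}. Versions for unions of subspaces and for block sparse vectors appear in \cite{LuDo} and \cite[Proposition~1]{EM}. Gleichman and Eldar themselves apply the spark argument to bases that are sparse under a known dictionary \cite[Section~V]{GE}. Our contribution is to observe that it also settles their block diagonal theorem, once the unknown basis $P$ is given the role of that dictionary.

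Section~\ref{sec:def} fixes the notation and states the result of \cite{GE}. Its complete proof is in Section~\ref{sec:basis}, and depends on nothing that comes later. Sections~\ref{sec:cond} and~\ref{sec:signals} discuss the conditions of the theorem and the uniqueness of the signals, and Section~\ref{sec:method} gives an explicit recovery method.

\section{Problem Definition}\label{sec:def}

\subsection{Sparsity and Spark}
We write $\|v\|_0$ for the number of nonzero elements of a vector $v$. A matrix is \emph{$k$-sparse} if each of its columns has at most $k$ nonzero elements. The \emph{spark} $\sigma(D)$ of a matrix $D$ with more columns than rows is the least size of a linearly dependent set of its columns. Thus, by definition,
\begin{equation}\label{eq:spark}
Dv=0,\quad \|v\|_0<\sigma(D)\qquad\Longrightarrow\qquad v=0.
\end{equation}

Throughout, $n\geq2$ is even, $L\geq2$, and $m=nL$. An $m\times m$ matrix is \emph{$2L$-block diagonal} if it vanishes outside $2L$ consecutive diagonal blocks of size $\frac n2\times\frac n2$. A \emph{signed permutation matrix} has exactly one nonzero element, equal to $\pm1$, in each row and each column. A matrix $A=[A_1,\ldots,A_L]\in\mathbb{R}^{n\times m}$ is a \emph{union of $L$ orthogonal bases} if every $A_i$ is an $n\times n$ orthogonal matrix.

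\subsection{BCS with a Structural Constraint}
The signals are the columns of $X\in\mathbb{R}^{m\times N}$, and all are measured by the same matrix $A\in\mathbb{R}^{n\times m}$.

\begin{problem}\label{prob:signals}
From $A$ and $B$, determine a matrix $X=PS$ with $AX=B$, where $P$ is orthogonal and $2L$-block diagonal and $S$ is $k$-sparse.
\end{problem}

When the DL factorization of $B$ is unique, it provides $\tilde D=APQ$ and $\tilde S=Q^TS$ for a signed permutation matrix $Q$. Since $X=(PQ)\tilde S$, the following problem remains.

\begin{problem}\label{prob:basis}
From $A$ and $\tilde D$, determine a matrix $\tilde P=PQ$ with $A\tilde P=\tilde D$, where $P$ is orthogonal and $2L$-block diagonal and $Q$ is a signed permutation matrix.
\end{problem}

Uniqueness here refers to the product $\tilde P$, not to its two factors. The result of \cite{GE} involves one more notion.

\begin{definition}\label{def:inter}
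The matrix $A=[A_1,\ldots,A_L]$ is \emph{inter-block diagonal} if, for some $i\neq j$, the $\frac n2\times\frac n2$ blocks in
\begin{equation*}
A_i^TA_j=\begin{bmatrix}R_1&R_2\\R_3&R_4\end{bmatrix}
\end{equation*}
satisfy $\rank R_1=\rank R_4$ and $\rank R_2=\rank R_3=\frac n2-\rank R_1$.
\end{definition}

The main theorem of Gleichman and Eldar \cite[Theorem~11]{GE} asserts that the solution $PQ$ of Problem~\ref{prob:basis} is unique if $A$ is a union of $L$ orthogonal bases, $A$ is not inter-block diagonal, and $\sigma(AP)=n+1$.

\section{Uniqueness}\label{sec:unique}

\subsection{Uniqueness of the Basis}\label{sec:basis}
Since $n+1>\frac n2+1$, the next theorem contains that of \cite{GE}.

\begin{theorem}\label{th:main}
Let $A\in\mathbb{R}^{n\times nL}$ be any matrix, and let $PQ$ be a solution of Problem~\ref{prob:basis}. If $\sigma(AP)>\frac n2+1$, then there is no other solution.
\end{theorem}

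\emph{Proof}:
Let $\hat P\hat Q$ be any solution, and set
\begin{equation*}
E=P^{-1}\hat P\hat Q-Q .
\end{equation*}
The matrix $P^{-1}\hat P$ is $2L$-block diagonal, hence $\frac n2$-sparse. Multiplication by $\hat Q$ changes only the order and signs of its columns, and $Q$ is $1$-sparse. Therefore $E$ is $(\frac n2+1)$-sparse. On the other hand,
\begin{equation*}
(AP)E=A\hat P\hat Q-APQ=\tilde D-\tilde D=0 .
\end{equation*}
By \eqref{eq:spark} every column of $E$ is zero, so that $\hat P\hat Q=PQ$.
\Qed

The key lemma of the original proof \cite[Lemma~12]{GE}, which is the subject of Appendix~A there, is the case $\hat Q=I$.

\subsection{Uniqueness Conditions}\label{sec:cond}
The proof does not use the orthogonality of $P$ or $\hat P$, and the block size enters only through the count. It therefore applies unchanged to any fixed partition into blocks of size at most $d$, provided that $P$ is invertible and
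\begin{equation}\label{eq:general}
\sigma(AP)>d+1 .
\end{equation}
When $\sigma(AP)=n+1$, this allows every $d\leq n-1$. In particular, it covers the extension to $ML$ blocks, $M\geq2$, noted in \cite{GE}. Table~\ref{tab:cond} compares the two sets of conditions.

\begin{table}[tbp]
\caption{conditions used by the two proofs}\label{tab:cond}
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
 & \textbf{Proof in \cite{GE}} & \textbf{Present proof}\\
\hline
$A$ & union of orthogonal bases, & arbitrary\\
 & not inter-block diagonal & \\
\hline
$P$ & orthogonal & invertible\\
\hline
Block size & $n/M$, integer $M\geq2$ & at most $d$\\
\hline
Spark & $\sigma(AP)=n+1$ & $\sigma(AP)>d+1$\\
\hline
\end{tabular}
\end{center}
\end{table}

An example from \cite[Appendix~A]{GE} shows that equality cannot be allowed in \eqref{eq:general}. Take $d=n$, $P=Q=I$, and a union of two orthogonal bases $A=[A_1,A_2]$ with spark $n+1$. Let $\hat P=\diag(A_1^TA_2,A_2^TA_1)$, so that $A\hat P=[A_2,A_1]$, and let $\hat Q$ exchange the two blocks. Then $A\hat P\hat Q=A$, while $\hat P\hat Q\neq I$.

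The condition involving Definition~\ref{def:inter} is in fact a consequence of the other two conditions in \cite{GE}. We verify this in Appendix~A.

\subsection{Uniqueness of the Signals}\label{sec:signals}
In \cite{GE}, uniqueness for Problem~\ref{prob:signals} is obtained by combining the main theorem with the DL uniqueness theorem of \cite{AEB}. The same deduction applies to Theorem~\ref{th:main}. Indeed, suppose that $APS=A\hat P\hat S$ and that DL uniqueness gives $A\hat P=APQ$ and $\hat S=Q^TS$. Then $\hat P=PQ$, and so $\hat P\hat S=PS$.

Counting nonzero elements also allows us to bypass the DL theorem. We call a factorization $B=DS$ \emph{rich} if it satisfies the assumptions made on the data in \cite{AEB}:
\begin{enumerate}
\item Every column of $S$ has a support of size $k$.
\item Every $k$-subset of $\{1,\ldots,m\}$ is the support of at least $k+1$ columns of $S$.
\item Any $k+1$ columns of $B$ have rank $k$ if the corresponding columns of $S$ all have the same support, and rank $k+1$ otherwise.
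\end{enumerate}

\begin{proposition}\label{prop:signals}
Let $X=PS$ be a solution of Problem~\ref{prob:signals}, with $1\leq k\leq\frac n2$ and $\sigma(AP)=n+1$. If $B=(AP)S$ is rich, then there is no other solution.
\end{proposition}

A self-contained proof is given in Appendix~B. The summary of \cite{AEB} given in \cite{GE} phrases the third assumption in terms of the columns of $S$ rather than those of $B$. The two forms agree when $k(k+1)\leq n$, since $AP$ is then injective on the span of any $k+1$ columns of $S$. For larger $k$, Proposition~\ref{prop:signals} is claimed only under the form used in \cite{AEB}. Theorem~\ref{th:main} involves neither form.

\section{The Block Selection Method}\label{sec:method}
The proof in \cite{GE} is constructive, but it finds $\tilde P$ by searching the $m!$ orderings of the columns of $\tilde D$. Our proof treats each column separately, and the recovery can do the same.

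Assume, as in \cite{GE}, that $A$ is a union of orthogonal bases and that $\sigma(AP)=n+1$. Write $P=\diag(P^1,\ldots,P^{2L})$ and $A=[A^1,\ldots,A^{2L}]$, where each $A^i$ has $\frac n2$ orthonormal columns, and let $V_i$ be the range of $A^i$. For $i\neq j$ the $n$ columns of $[A^iP^i,A^jP^j]$ are linearly independent, so that
\begin{equation}\label{eq:disjoint}
V_i\cap V_j=\{0\}.
\end{equation}
Orthogonal projection onto $V_j$ thus shortens every nonzero vector of $V_i$. In terms of the spectral norm,
\begin{equation*}
\rho=\max_{i\neq j}\|(A^j)^TA^i\|_2<1 .
\end{equation*}

Given a vector $y\in\mathbb{R}^n$, compute $A^Ty$, keep the one of its $2L$ blocks that has the largest Euclidean norm, and set the others to zero. Denote the result by $H(y)$. This is a single iteration of block orthogonal matching pursuit \cite{EKB}.

\begin{proposition}\label{prop:method}
If $p$ is a column of $PQ$ and $\|w\|_2<(1-\rho)/2$, then
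\begin{equation*}
\|H(Ap+w)-p\|_2\leq\|w\|_2 .
\end{equation*}
In particular, applying $H$ to each column of $\tilde D$ returns $PQ$.
\end{proposition}

\emph{Proof}:
The vector $p$ has one nonzero block $u$, say in position $i$, and $\|u\|_2=1$. The $i$th block of $A^T(Ap+w)$ is $u+(A^i)^Tw$, whose norm is at least $1-\|w\|_2$. Every other block has norm at most $\rho+\|w\|_2$, which is smaller. Hence block $i$ is kept, and the error is $\|(A^i)^Tw\|_2\leq\|w\|_2$.
\Qed

Problem~\ref{prob:basis} is therefore solved in $O(nm^2)$ arithmetic operations. This count does not include the DL step that produces $\tilde D$.

\section{Conclusions}
The uniqueness theorem for BCS with a block diagonal basis follows from the definition of the spark, applied to the difference of two solutions written in the true basis. The argument needs neither orthogonality nor a condition on the products $A_i^TA_j$. It also shows that the signed permutation left by DL is harmless, since each column of the basis is determined by its own measurements. In this route to BCS, the computational difficulty lies entirely in learning the compressed dictionary.

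\section*{Appendix A}
We show that if $A$ is a union of orthogonal bases and $\sigma(AP)=n+1$, then $A$ is not inter-block diagonal. In the notation of Section~\ref{sec:method}, each of $R_1,\ldots,R_4$ has the form $(A^a)^TA^b$, where $A^a$ is one half of $A_i$ and $A^b$ is one half of $A_j$, with $j\neq i$. Let $A^{c}$ be the other half of $A_i$. If $(A^a)^TA^bv=0$, then $A^bv\in V_a^\perp=V_{c}$, and \eqref{eq:disjoint} gives $v=0$. All four ranks thus equal $\frac n2$, which excludes $\rank R_2=\frac n2-\rank R_1$.
\Qed

\section*{Appendix B}
We prove Proposition~\ref{prop:signals}. The first step groups the signals by rank, as in \cite{AEB}, using a pigeonhole count that also appears in the proof of \cite[Theorem~III.2]{AR}. The second step repeats the argument of Theorem~\ref{th:main}. An index set used as a subscript selects columns of a matrix.

Let $\hat P\hat S$ be any solution of Problem~\ref{prob:signals}. Put $D=AP$ and $U=P^{-1}\hat P$, so that $U$ is $\frac n2$-sparse and
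\begin{equation*}
B=DS=DU\hat S .
\end{equation*}

For each of the $\binom mk$ supports occurring in $S$, select exactly $k+1$ of the corresponding columns of $B$. Label every selected column by one $k$-set $J$ that contains the support of the corresponding column of $\hat S$. The columns labeled $J$ lie in the range of $DU_J$, which has dimension at most $k$. By richness, any $k+1$ of them have the same support in $S$. Since only $k+1$ columns were selected for each support, no label is used more than $k+1$ times. There are $(k+1)\binom mk$ selected columns and $\binom mk$ labels, so every label is used exactly $k+1$ times.

Fix a $k$-set $J$, and let $T$ be the common support in $S$ of the columns labeled $J$. These columns have rank $k$, so they span both the range of $DU_J$ and the range of $D_T$. Consequently, for each column $u$ of $U_J$ there is a vector $c$ supported on $T$ with $Du=Dc$. Since $\|u-c\|_0\leq\frac n2+k\leq n$, \eqref{eq:spark} gives $u=c$. Thus all the columns of $U_J$ are supported on the same $k$-set $T$.

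As $J$ was arbitrary, $U\hat S$ is $k$-sparse. The matrix $U\hat S-S$ is then $n$-sparse and satisfies $D(U\hat S-S)=0$. By \eqref{eq:spark} it vanishes, and therefore $\hat P\hat S=PS$.
\Qed

\end{document}
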